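\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\intr}{\mathrm{int}\,}
\newcommand{\polylog}{\,\mathrm{polylog}\,}
\newcommand{\bd}{\partial}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dW}{\mathsf{W}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tV}{\mathsf{V}}

\title{Computing the $L_1$ Geodesic Diameter of a Polygonal Domain\\ in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $L_1$ geodesic diameter of a polygonal domain with $n$ vertices and any
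number $h$ of holes can be computed deterministically in $O(n^2\polylog n)$ time. The best
previous bound is $O(n^2+h^4)$, which is $O(n^4)$ in the worst case. The main geometric tool is
a Helly-type theorem for the lengths of shortest loops through a rectangular cell. It turns the
search for two far-apart interior points into orthogonal range searching. We also show that the
problem is 3SUM-hard, already for rectilinear domains, in contrast with the linear-time
algorithm known for simple polygons.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a polygonal domain, that is, a closed connected polygonal region of the plane, with
$n$ vertices and $h$ holes. The \emph{geodesic distance} $d(s,t)$ between $s,t\in P$ is the
length of a shortest path joining them within $P$. The \emph{diameter} of $P$ is
$\diam(P)=\max_{s,t\in P}d(s,t)$, and two points attaining it form a \emph{diametral pair}.
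Lengths are most often measured in the Euclidean or the $L_1$ metric.

Without holes, the diameter problem is settled in both metrics. In the Euclidean case, work of
Chazelle~\cite{Cha} and Suri~\cite{Suri} led to the linear-time algorithm of Hershberger and
Suri~\cite{HS}. In the $L_1$ case, Schuierer~\cite{Sch} obtained linear time for rectilinear
polygons. Bae, Korman, Okamoto, and Wang~\cite{BKOW} did so for all simple polygons, and they
pointed to polygonal domains as the next case to be understood.

Holes change the nature of the problem, because both points of a diametral pair may then lie in
the interior of $P$. The first Euclidean algorithm, by Bae, Korman, and Okamoto~\cite{BKO}, takes
$O(n^{7.73})$ time. The distance oracle of de Berg, Miltzow, and Staals~\cite{BMS} lowers this to
$O(n^{7.4+\varepsilon})$; see Wang~\cite{Wang}. For the $L_1$ metric, Bae, Korman, Mitchell,
Okamoto, Polishchuk, and Wang~\cite{BKMOPW} cut $P$ into $O(n^2)$ cells, so that $d$ has constant
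complexity on each pair of cells, and examine all pairs. With a corridor structure they obtain
$O(n^2+h^4)$ time. As far as we know, this is the best published bound.

We show that the $L_1$ diameter can be found in $O(n^2\polylog n)$ time, however many holes there
are (Theorem~\ref{thm:main}). Up to logarithmic factors, this is the time needed just to list the
distances between the vertices of $P$. The bound of~\cite{BKMOPW} remains smaller by logarithmic
factors when $h=O(\sqrt n)$.

We also give a near-linear-time reduction from 3SUM (Theorem~\ref{thm:hard}), in the tradition of
Gajentaan and Overmars~\cite{GO}. Alman and Vassilevska Williams~\cite{AV} recently solved 3SUM in
truly subquadratic time, so the reduction is not evidence of a quadratic lower bound. However, the
best exponent we are aware of for integer 3SUM is about $1.92$~\cite{3SUM}, and any smaller
exponent for the diameter would carry over to 3SUM. Table~\ref{table:summary} lists the bounds.

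\begin{table}[t]
\centering
\caption{Running times for computing the geodesic diameter.}
\label{table:summary}
\begin{tabular}{llll}
\hline
Metric & Restriction on $P$ & Bound & \\
\hline\hline
Euclidean & simple & $O(n)$ & \cite{HS}\\
 & none & $O(n^{7.4+\varepsilon})$ & \cite{BKO,BMS}\\
\hline
$L_1$ & simple & $O(n)$ & \cite{BKOW}\\
 & none & $O(n^2+h^4)$ & \cite{BKMOPW}\\
 & none & $O(n^2\polylog n)$ & [Thm.~\ref{thm:main}]\\
 & rectilinear & 3SUM-hard & [Thm.~\ref{thm:hard}]\\
\hline
\end{tabular}
\end{table}

Our algorithm groups almost all cells into grids of near-linear total side length, which we call
rooms (Section~\ref{sec:rooms}). For two rooms with $k$ and $k'$ rows and columns, we must search
about $k^2k'^2$ pairs of cells in roughly $kk'$ time. A Helly-type theorem reduces the test of a
pair of cells to separate tests of the lengths of eight loops (Section~\ref{sec:loops}). Some of
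these tests still couple the two rows and the two columns too tightly for range searching. We use
planarity to weaken those tests, and show that a pair of cells passing the weaker tests can be
slid to a true solution (Section~\ref{sec:diameter}).

Several ingredients come from earlier work. The cells and Lemma~\ref{lem:corner}(b) are a variant
of those in~\cite{BKMOPW}. Routing $L_1$ paths through projections onto axis-parallel lines goes
back to Clarkson, Kapoor, and Vaidya~\cite{CKV}. Orthogonal range searching was used for graph
diameters by Cabello and Knauer~\cite{CK}. Exchanging the tails of intersecting shortest paths is
classical, and is used in~\cite{Suri,HS,BKOW}.

\section{Preliminaries}
\label{sec:pre}

From now on all lengths are $L_1$ lengths, and $|p-q|$ is the $L_1$ distance in the plane. A path
from $p$ to $q$ that is monotone in both coordinates has length $|p-q|$. The boundary $\bd P$
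consists of disjoint simple polygonal cycles. Rectangles are axis-parallel unless stated
otherwise. We work in the real RAM, and $\Ot(\cdot)$ hides factors polylogarithmic in $n$.

\begin{fact}[Mitchell~\cite{Mit}; see also \cite{CW}]\label{fact:spm}
Given a point $p$ of a polygonal domain with $O(n)$ vertices, one can build in $\Ot(n)$ time a
structure that reports the $L_1$ geodesic distance from $p$ to a query point in $O(\log n)$ time.
\end{fact}

Let $\mathcal A$ and $\mathcal B$ be sets with $m$ objects in total. A condition on pairs
$(\alpha,\beta)\in\mathcal A\times\mathcal B$ is \emph{separable} if it asserts the solvability of
a system of $O(1)$ linear inequalities in $O(1)$ unknowns (possibly none) of the following form:
the left-hand sides are the same for all pairs, and each right-hand side is $u(\alpha)+v(\beta)$
for known functions $u,v$. Fourier--Motzkin elimination turns such a condition into $O(1)$
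inequalities $u'(\alpha)\le v'(\beta)$. Range trees~\cite{BCKO} then give the following.

\begin{fact}\label{fact:sep}
In $O(m\polylog m)$ time, the set of pairs satisfying a separable condition can be written as a
union of products $\mathcal A_i\times\mathcal B_i$ with
$\sum_i(|\mathcal A_i|+|\mathcal B_i|)=O(m\polylog m)$. The values $u'(\alpha),v'(\beta)$ are
compared only in order to sort them.
\end{fact}

Let $Z$ be a rectangle. Two pairs of points of $\bd Z$ \emph{cross} if each of the two closed arcs
of $\bd Z$ between the points of one pair contains a point of the other. In particular, pairs that
share a point cross. The next fact is a form of the Jordan curve theorem.

\begin{fact}\label{fact:cross}
If two path-connected sets avoid $\intr Z$ and contain crossing pairs of points of $\bd Z$, then
they intersect.
\end{fact}

We combine it with two operations on shortest paths.
\begin{itemize}
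\item \emph{Exchange.} If a shortest path from $p$ to $q$ meets one from $p'$ to $q'$, then
$d(p,q')+d(p',q)\le d(p,q)+d(p',q')$.
\item \emph{Rerouting.} Suppose that $\bd Z$ lies in the domain, and take a shortest path from
$p\in\bd Z$ to a point outside $\intr Z$. Let $z$ be its last point on $\bd Z$. If $p$ is a corner,
or if $z$ is not on the side opposite to $p$, then $\bd Z$ contains a monotone path from $p$ to
$z$. In these cases the shortest path can be chosen to avoid $\intr Z$.
\end{itemize}

\section{Cells and Rooms}
\label{sec:rooms}

\subsection{Cells}

Cut $P$ along the maximal horizontal segments through its vertices. This gives the $O(n)$
trapezoids of the horizontal trapezoidal map. Cut each of them along its horizontal midline, and
call the closed halves \emph{rows}. \emph{Columns} are defined in the same way with vertical cuts.
A \emph{band} is a row or a column. For a row $R$, let $R^\circ$ be $R$ without its top and bottom
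sides. For a column $K$, let $K^\circ$ be $K$ without its left and right sides. These sets are
open relative to $P$.

A \emph{cell} is an intersection $C=R\cap K$ with nonempty interior. It is a convex polygon with
$O(1)$ vertices. It is \emph{full} if it is the product of the $x$-range of $K$ and the $y$-range
of $R$.

\begin{lemma}\label{lem:corner}
\begin{enumerate}[(a)]
\item Let $pp'$ be a vertical segment joining the bottom and top sides of a row $R$, and let
$z\notin R^\circ$. For $s\in pp'$, we have $d(s,z)=\min_{v\in\{p,p'\}}(|s-v|+d(v,z))$. The
symmetric statement holds for columns.
\item Let $C=R\cap K$ be a cell and $z\notin R^\circ\cup K^\circ$. For $s\in C$, we have
$d(s,z)=\min_v(|s-v|+d(v,z))$, where $v$ ranges over the vertices of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A shortest path from $s$ to $z$ meets the top or the bottom side of $R$. Every point of these
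sides can be reached from $s$ by a monotone path through $p$ or $p'$.

(b) By continuity we may assume $s\in\intr C$. Let $z_1$ and $z_2$ be the last points of a shortest
path from $s$ to $z$ that lie in $R$ and in $K$, respectively. Then $z_1\notin R^\circ$ and
$z_2\notin K^\circ$. By symmetry, assume that $z_1$ is not later than $z_2$, and that $z_2$ is on
the right side of $K$. Replace the path up to $z_2$ by the segment $sz_2\subset K$. If $z_2\in R$,
then $z_2=z_1$ is a vertex of $C$. Otherwise the segment leaves $R$ through, say, its top side. Let
$v$ be the rightmost point of $C$ on that side. Then $v$ is a vertex of $C$, and the path $s,v,z_2$
is monotone and lies in $K$.
\end{proof}

\subsection{Rooms}

A \emph{grid} $\tau$ consists of some rows and some columns such that each of the rows meets each
of the columns in a full cell. These are the cells of $\tau$. The \emph{size} of $\tau$ is its
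number of bands, and $B_\tau$ is the bounding box of its cells. The bands need not be adjacent, and
there may be holes of $P$ between them.

For a band $U$ of $\tau$, the \emph{strip} $U\cap B_\tau$ is a rectangle, and it is a union of full
cells of $P$. It joins two opposite sides of $B_\tau$ and meets them in two segments, the
\emph{gates} of $U$. The four endpoints of the gates are the \emph{portals} of $U$. The strips of
the extreme bands show that $\bd B_\tau\subset P$.

\begin{lemma}\label{lem:rooms}
In $\Ot(n^2)$ time one can compute a family of grids of total size $\Ot(n)$, called \emph{rooms},
and a set of $\Ot(n)$ cells, called \emph{marginal}, such that:
\begin{enumerate}[(i)]
\item every cell is marginal or is a cell of a room;
\item for each room $\tau$, we have $\bd B_\tau\subset\intr P$, and every gate of $\tau$ lies in a
marginal cell.
\end{enumerate}
\end{lemma}
\begin{proof}
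Consider a trapezoid of the horizontal map and one of the vertical map, before they are halved.
Call the pair \emph{good} if both contain the product of the $x$-range of the second and the
$y$-range of the first. If the two overlap and are not good, then their intersection has a side on
$\bd P$. The cuts divide $\bd P$ into $O(n)$ segments, so there are $O(n)$ such pairs. We declare
all cells in their intersections marginal.

Being good amounts to four comparisons between coordinates of the two trapezoids. By
Fact~\ref{fact:sep}, the good pairs form a union of products of total size $\Ot(n)$. After halving,
each product is a grid. Declare the cells in its first and last row and column marginal, and delete
these four bands. What remains, if it has a cell, is a room. Its box is bounded by midlines, so
(ii) holds.
\end{proof}

For a room $\tau$, let $P_\tau=P\setminus\intr B_\tau$. This is a polygonal domain with at most
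$n+4$ vertices. Let $d_\tau\ge d$ be its geodesic distance. The sides of $B_\tau$ run along cuts,
so the cuts also divide $P_\tau$ into rows and columns, with the same cells as before outside
$B_\tau$. Thus Lemma~\ref{lem:corner} applies to $d_\tau$ as well. A portal is a corner of a full
cell, so it lies in no set $R^\circ$ or $K^\circ$, and it can always serve as $z$ in that lemma.

We apply Fact~\ref{fact:spm} in $P_\tau$ to every portal of every room $\tau$, in $\Ot(n^2)$ total
time.

\subsection{Pairs with a marginal endpoint}

Until Section~\ref{sec:final} we fix a number $D$ and ask whether $\diam(P)\ge D$. A pair $(s,t)$
is \emph{far} if $d(s,t)\ge D$.

\begin{lemma}\label{lem:push}
Let $\tau$ be a room, $s\in P\cap B_\tau$, and let $t$ lie in a cell of $\tau$. Then some point
$t'$ of a gate of $\tau$ has $d(s,t')\ge d(s,t)$.
\end{lemma}
\begin{proof}
By symmetry, assume that $s$ lies in the rectangle $Z$ spanned by $t$ and the upper right corner of
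$B_\tau$. Note that $\bd Z\subset P$. Let $t'$ be the projection of $t$ onto the left side of
$B_\tau$. A shortest path from $s$ to $t'$ meets $\bd Z$ at some point $z$, and
$d(z,t)=|z-t|\le|z-t'|$.
\end{proof}

\begin{lemma}\label{lem:marginal}
Let $\mathcal C$ be a set of $\Ot(n)$ cells that includes the marginal ones. In $\Ot(n^2)$ time one
can either find a far pair, or conclude that no far pair has an endpoint in a cell of $\mathcal C$.
\end{lemma}
\begin{proof}
Within a band, $d(s,t)=|s-t|$ is maximized by two vertices of the band. We test these pairs first,
and may then ignore pairs of cells that share a band.

Apply Fact~\ref{fact:spm} in $P$ to the vertices of all cells of $\mathcal C$. Cut each such cell
into $O(1)$ convex pieces on which the $L_1$ distances to its vertices are linear. If $s\in C$ and
$t\in C'$, where $C$ and $C'$ share no band, two applications of Lemma~\ref{lem:corner}(b) give
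\[
d(s,t)=\min_{v,v'}\bigl(|s-v|+d(v,v')+|v'-t|\bigr),
\]
over the vertices $v$ of $C$ and $v'$ of $C'$. So each pair of cells of $\mathcal C$ is handled by
$O(1)$ linear programs of constant size.

It remains to test each $C\in\mathcal C$ against each room $\tau$. If $C\subset B_\tau$, then
Lemma~\ref{lem:push} shows that the tests above suffice. Otherwise, let $C'$ be a cell of $\tau$. A
path from $v$ to $v'$ meets a side of $B_\tau$, and from there it can continue monotonically
through the projection of $v'$ onto that side. Hence, in the formula, we may let $v'$ range over
the eight portals of the row and the column of $C'$. For a fixed piece of $C$, the existence of a
far pair is now a separable condition on that row and that column. By Fact~\ref{fact:sep}, it is
tested in time near-linear in the size of $\tau$.
\end{proof}

The algorithm begins by applying Lemma~\ref{lem:marginal} to the marginal cells, and stops if it
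finds a far pair. Until Section~\ref{sec:final} we may therefore assume:
\begin{equation}\tag{A}\label{eq:A}
\text{No far pair has an endpoint in a marginal cell.}
\end{equation}

\section{Loops through a Room}
\label{sec:loops}

Fix a room $\tau$. Call a cell of $P$ \emph{admissible} if it is full and lies in $P_\tau$. In this
section we derive a criterion for an admissible cell to contain an endpoint of a far pair.

\subsection{Chords}

We regard a portal as attached to its band, even if the same point is a portal of two bands. For a
portal $q$ of a band $U$ of $\tau$, let $\ell_q$ be the affine function on the plane that equals
$|t-q|$ for $t$ in the strip of $U$. The \emph{gradient} of $q$ is that of $\ell_q$. The four
portals of $U$ have the four gradients $(\pm1,\pm1)$. For $s\in P_\tau$, put
\[
f_q(s)=d_\tau(s,q)+\ell_q(0),\qquad
Q_U(s)=\{t\in\mathbb R^2: d_\tau(s,q)+\ell_q(t)\ge D\text{ for all portals $q$ of $U$}\}.
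\]
The set $Q_U(s)$ is empty, or is a possibly degenerate rectangle with sides of slopes $\pm1$.

\begin{observation}\label{obs:mono}
Let $U$ run through the rows (or the columns) of $\tau$ in order, and let $q$ be the portal of $U$
with a fixed gradient. Then $f_q(s)$ is monotone in $U$, in a direction independent of $s$.
\end{observation}

Indeed, $q$ moves along one side of $B_\tau$. The term $\ell_q(0)$ changes by exactly the
displacement, always in the same direction, while $d_\tau(s,q)$ changes by at most the
displacement.

Let $U$ and $U'$ be perpendicular bands of $\tau$. A \emph{chord} is a pair $e=\{q,q'\}$ of their
eight portals with opposite gradients. Define
\[
\Sigma_e(s)=f_q(s)+f_{q'}(s)=d_\tau(s,q)+|q-q'|+d_\tau(q',s).
\]
This is the length of a loop that goes from $s$ to $q$, across the box to $q'$, and back to $s$.

There are eight chords. Each band has two \emph{inner} chords, made of its own portals. The four
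\emph{outer} chords have one portal from each band. Clearly $Q_U(s)\ne\emptyset$ if and only if
$\Sigma_e(s)\ge2D$ for both inner chords of $U$. In that case we say that $U$ is \emph{open at}
$s$. Likewise, $Q_U(s)\cap Q_{U'}(s)\neq\emptyset$ if and only if $\Sigma_e(s)\ge 2D$ for all eight
chords.

Two outer chords $e,\bar e$ with the same two gradients are \emph{partners}. If $g,g'$ are the two
inner chords with these gradients, then
\begin{equation}\label{eq:partner}
\Sigma_e+\Sigma_{\bar e}=\Sigma_g+\Sigma_{g'}.
\end{equation}
Around $\bd B_\tau$, portals with equal gradients are consecutive, and the four gradients appear in
their cyclic order. Also, each inner chord of $U$ crosses each inner chord of $U'$. It follows that
\emph{any two chords that are not partners cross}.

\subsection{Helly-type theorem for loops}

Let $C$ be an admissible cell. For a corner $c$ of $C$, let $\bar c$ be the opposite corner. By
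Lemma~\ref{lem:corner}(b), we have $f_q(s)=\min_c(|s-c|+f_q(c))$ on $C$. Hence each $\Sigma_e$ is
concave on $C$. Let $M_e(C)$ be its maximum.

\begin{theorem}\label{thm:helly}
Let $C$ be an admissible cell. For every chord $e=\{q,q'\}$,
\begin{equation}\label{eq:M}
M_e(C)=\min_c\bigl(f_q(c)+f_{q'}(\bar c)+|c-\bar c|\bigr).
\end{equation}
For every family of pairwise crossing chords, a single point of $C$ maximizes $\Sigma_e$ for all
chords $e$ of the family.
\end{theorem}
\begin{proof}
Let $m_e$ be the right-hand side of~\eqref{eq:M}. Then $\Sigma_e\le m_e$ on $C$. Let $s\in C$
maximize $\min_e(\Sigma_e-m_e)$, the minimum being over the family. Both claims follow if this
value is zero, so suppose that it is negative. Discard the chords that do not attain the minimum at
$s$. We find a small move of $s$ that increases $\Sigma_e$ for all remaining chords, which is a
contradiction.

Let $q$ be an end of a remaining chord. Say that a corner $c$ \emph{leads to} $q$ if
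$f_q(s)=|s-c|+f_q(c)$. In that case fix a shortest path $\pi(c,q)$ in $P_\tau$, rerouted to avoid
$\intr C$. If $\pi(c,q)$ meets $\pi(c',r)$, then by exchange $c$ leads to $r$ and $c'$ leads to
$q$. Since $\Sigma_e(s)<m_e$,
\begin{equation}\tag{$*$}\label{eq:star}
\text{no two opposite corners lead to the two ends of a chord, one to each.}
\end{equation}
We claim that some corner leads nowhere. Suppose otherwise, and distinguish two cases.

First, assume that two opposite corners $c,\bar c$ lead to the same end $q$ of a chord $\{q,q'\}$.
Let $a$ be a corner leading to $q'$. By~\eqref{eq:star}, $a\notin\{c,\bar c\}$. The corner $\bar a$
leads to some portal $r$. Put $X=\pi(c,q)\cup\pi(\bar c,q)$. Let $Y$ consist of $\pi(a,q')$,
$\pi(\bar a,r)$, and an arc from $q'$ to $r$ through $\intr B_\tau$. By Fact~\ref{fact:cross} for
the rectangle $C$, the sets $X$ and $Y$ meet. Since $X\subset P_\tau$, it meets one of the two
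paths of $Y$. If it meets $\pi(a,q')$, then $c$ or $\bar c$ leads to $q'$. If it meets
$\pi(\bar a,r)$, then $\bar a$ leads to $q$. Both contradict~\eqref{eq:star}.

Otherwise, for each chord $e$, the set $S_e$ of corners leading to an end of $e$ consists of one
corner or two adjacent corners. Suppose that $S_e\cap S_{e'}=\emptyset$. Choose one path to each
end of $e$ and, if their starting corners differ, join these by an arc through $\intr C$. Do the
same for $e'$. The two arcs can be chosen disjoint. Since $e$ and $e'$ cross,
Fact~\ref{fact:cross} for $B_\tau$ shows that a path of $e$ meets a path of $e'$. Exchange then
gives $S_e\cap S_{e'}\neq\emptyset$. So the sets $S_e$ intersect pairwise. Pairwise intersecting
vertices and edges of a $4$-cycle have a common vertex, and the corner opposite to this vertex
leads nowhere. The claim follows.

Assume, by symmetry, that the upper right corner leads nowhere. It cannot be that the upper left
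corner leads to both ends of a chord $e$ while the lower right corner leads to both ends of a chord
$e'$. Indeed, the paths would meet as $e$ and $e'$ cross, and exchange would
contradict~\eqref{eq:star}. By symmetry again, assume that the lower right corner leads to both
ends of no chord. Then every linear piece of every $\Sigma_e$ that is tight at $s$ has gradient
$(2,2)$, $(2,0)$, $(0,2)$, or $(2,-2)$. A small step in direction $(2,1)$ increases all of them.

If this step leaves $C$, extend the functions $|s-c|$ linearly beyond $C$, take the step, and
return to the nearest point of $C$. Returning decreases no $f_q$. This is because, on a side of
$C$, the minimum defining $f_q$ is attained by an endpoint of that side, and at a corner it is
attained by that corner.
\end{proof}

\begin{corollary}\label{cor:helly}
If $M_e(C)\ge2D$ for all eight chords, then $Q_U(s)\cap Q_{U'}(s)\ne\emptyset$ for some $s\in C$.
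\end{corollary}
\begin{proof}
Let $Z\subset C$ be the set where both bands are open. For an outer chord $e$, let
$A_e=\{s\in Z:\Sigma_e(s)\ge2D\}$. These sets are closed and convex. Let $e,\bar e$ and
$e',\bar e'$ be the two pairs of partners. By~\eqref{eq:partner},
$A_e\cup A_{\bar e}=A_{e'}\cup A_{\bar e'}=Z$. By Theorem~\ref{thm:helly}, $A_{e'}$ meets both
$A_e$ and $A_{\bar e}$. Being connected, it meets $A_e\cap A_{\bar e}$. The same holds for
$A_{\bar e'}$. So the connected set $A_e\cap A_{\bar e}$ meets $A_{e'}\cap A_{\bar e'}$.
\end{proof}

\subsection{From loops to far pairs}

A point of $Q_U(s)\cap Q_{U'}(s)$ might lie outside $B_\tau$, or in a hole. To deal with this, call
$U$ \emph{live at} $s$ if $Q_U(s)$ meets the strip of $U$. Call $U$ \emph{live for} an admissible
cell $C$ if it is live at some point of $C$. The latter is tested by a linear program of constant
size.

\begin{lemma}\label{lem:live}
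The following hold for points $s$ in admissible cells.
\begin{enumerate}[(a)]
\item If $U$ is open at all points of a path-connected set, then it is live at all of them or at
none.
\item If $U$ and $U'$ are live at $s$ and $Q_U(s)\cap Q_{U'}(s)\neq\emptyset$, then $s$ is an
endpoint of a far pair.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be a row with $y$-range $[y^-,y^+]$ that is open at $s$. Columns are symmetric.

First, $s\notin U^\circ$. Otherwise, say that $s$ lies to the left of $B_\tau$. Let $s^-\in P$ be
the point below $s$ at height $y^-$, and let $z$ be the upper right corner of $B_\tau$. Let $e$
join the lower left and upper right portals of $U$. Reaching the first portal directly, and the
second over the top of the box, shows that $2D\le\Sigma_e(s)\le2|s^--z|$. Then $(s^-,z)$ is far,
contrary to~\eqref{eq:A}.

Next, let $z$ be any point on the left or right side of $B_\tau$. Some portal $q$ of $U$ on that
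side satisfies $d_\tau(s,z)\ge d_\tau(s,q)+\ell_q(z)$. For $z$ in the gate, this is
Lemma~\ref{lem:corner}(a). For $z$ outside the gate, the nearer portal has $\ell_q(z)=-|z-q|$, and
it is the triangle inequality. Hence
\begin{equation}\label{eq:side}
d_\tau(s,z)+|z-t|\ge D\qquad\text{for all }t\in Q_U(s).
\end{equation}

The distances from $s$ to the two portals of a gate differ by at most $y^+-y^-$. This has two
consequences. The leftmost and rightmost points of $Q_U(s)$ have heights in $[y^-,y^+]$. Also,
above height $y^+$, the constraints of the upper portals imply those of the lower ones, and
symmetrically below $y^-$.

Suppose that $Q_U(s)$ meets the line through a gate. By convexity, it then contains a point $t$ of
the gate. Let $z$ be the first point of $B_\tau$ on a shortest path in $P$ from $s$ to $t$, so that
$d(s,t)\ge d_\tau(s,z)+|z-t|$. If $z$ is on the left or right side, this is at least $D$
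by~\eqref{eq:side}. Otherwise it is at least $d_\tau(s,t)$, which is at least $D$
by~\eqref{eq:side} with $z=t$. This contradicts~\eqref{eq:A}.

So $Q_U(s)$ avoids the two gate lines, and $U$ is live at $s$ exactly when $Q_U(s)$ lies between
them. As $Q_U(s)$ varies continuously while it is nonempty, (a) follows.

In (b), let $U'$ be the column. We now know that $Q_U(s)\cap Q_{U'}(s)\subset B_\tau$. Take a point
$t$ of this set. Suppose that it lies in neither strip; say it is above the strip of $U$ and to the
right of the strip of $U'$. Move it in direction $(-1,-1)$ until it reaches one of the strips. This
preserves the constraints of the upper portals of $U$ and of the right portals of $U'$, and hence
all the constraints. Now $t\in P$. Every path from $s$ to $t$ has a first point on $\bd B_\tau$,
so~\eqref{eq:side} for $U$ and $U'$ gives $d(s,t)\ge D$.
\end{proof}

\begin{corollary}\label{cor:criterion}
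Let $C$ be an admissible cell. Suppose that $U$ and $U'$ are live for $C$, and that $M_e(C)\ge2D$
for the four outer chords. Then $C$ contains an endpoint of a far pair. Conversely, these
conditions hold if some far pair $(s,t)$ has $s\in C$ and $t\in U\cap U'$.
\end{corollary}
\begin{proof}
Liveness gives $M_e(C)\ge 2D$ for the inner chords, so Corollary~\ref{cor:helly} provides a point
$s$. A band is open on a convex subset of $C$. Hence both bands are live at $s$ by
Lemma~\ref{lem:live}(a), and Lemma~\ref{lem:live}(b) applies. For the converse,
$t\in Q_U(s)\cap Q_{U'}(s)$ by the triangle inequality.
\end{proof}

\section{The $L_1$ Geodesic Diameter}
\label{sec:diameter}

Let $(s,t)$ be a far pair. By~\eqref{eq:A}, both points lie in cells of rooms. Name them so that
the room $\tau$ of $t$ is at least as large as the room of $s$. By Lemma~\ref{lem:push}
and~\eqref{eq:A}, $s\notin B_\tau$. So the cell of $s$ lies to the left of, to the right of, above,
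or below $B_\tau$. The cells of a room in each of these four positions form a grid. Since the rooms
have total size $\Ot(n)$, the following lemma yields an $\Ot(n^2)$-time decision algorithm.

\begin{lemma}\label{lem:two}
Let $\tau$ be a room of size $k'$. Let $\sigma$ be a grid of size $k\le k'$ such that $B_\sigma$
and $B_\tau$ have disjoint interiors. In $\Ot(kk')$ time one can either find two bands whose union
contains an endpoint of a far pair, or conclude that no far pair joins a cell of $\sigma$ to a cell
of $\tau$.
\end{lemma}

We prove it in Sections~\ref{sec:labels}--\ref{sec:hardcase}. The letters $R,K,C$ denote a row, a
column, and a cell of $\sigma$. The letters $U,U'$ denote perpendicular bands of $\tau$, in either
order. All portals are portals of $\tau$.

\subsection{Labels and runs}
\label{sec:labels}

Let $\tH=\{\dW,\dE\}$ and $\tV=\{\dS,\dN\}$ be the horizontal and the vertical compass directions.
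For $s\in B_\sigma$ and a direction $a$, let $s^a$ be the projection of $s$ onto the side of
$B_\sigma$ in direction $a$. For a portal $q$, define
\[
\delta_a(s,q)=|s-s^a|+f_q(s^a).
\]
A path from $s\in P\cap B_\sigma$ to $q$ meets some side $a$ at a point $z$, and
$|s-z|=|s-s^a|+|s^a-z|$. Hence $f_q(s)\ge\min_a\delta_a(s,q)$. On the other hand,
$f_q(s)\le\delta_a(s,q)$ if $a\in\tH$ and $s$ is in a row of $\sigma$, or if $a\in\tV$ and $s$ is
in a column of $\sigma$. In particular, $f_q=\min_a\delta_a(\cdot,q)$ on the cells of $\sigma$.

By Lemma~\ref{lem:corner}(a), for $a\in\tH$ the function $\delta_a(\cdot,q)$ is the minimum of two
linear functions on the strip of each row. The same holds for $a\in\tV$ and columns. By
Observation~\ref{obs:mono}, $\delta_a(s,q)$ is monotone in the band of $q$.

The \emph{label} of $s\in B_\sigma$ with respect to $U$ records which of the inequalities
\[
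\delta_a(s,q)\le\delta_b(s,q),\qquad\delta_a(s,q)+\delta_b(s,\tilde q)\ge2D
\]
hold. Here $a\in\tH$, $b\in\tV$, $q$ is any portal of $U$, and $\{q,\tilde q\}$ is an inner chord.
The function $\delta_a$ has constant slope $\pm1$ in $x$, the function $\delta_b$ has constant
slope $\pm1$ in $y$, and both are $1$-Lipschitz. So the truth value of each inequality is monotone
in $x$ and monotone in $y$. In particular, if the four corners of a rectangle have the same label,
then the whole rectangle has that label.

A direction $a\in\tH$ is \emph{active} for $q$ at $s$ if $\delta_a(s,q)\le\delta_b(s,q)$ for both
$b\in\tV$. A direction $b\in\tV$ is active if $\delta_b(s,q)<\delta_a(s,q)$ for both $a\in\tH$. Some
active direction attains $\min_a\delta_a(s,q)$. The active directions all lie in $\tH$ or all lie
in $\tV$, and we say accordingly that $q$ has \emph{type} $\tH$ or $\tV$ at $s$. The label
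determines the active directions.

The pair $(C,U)$ is \emph{regular} if the corners of $C$ have the same label with respect to $U$
and, under this label, the two portals of each gate of $U$ have the same type. Otherwise it is
\emph{special}. A regular pair has \emph{type} $\tH$ or $\tV$ if all four portals do, and is
\emph{mixed} otherwise.

Fix $U$ and a label. The cells $C$ of a row $R$ for which $(C,U)$ is regular with this label are
consecutive in $\sigma$. They form a \emph{row run} $J$ of $U$. The \emph{hull} $\widehat J$ is
their bounding box, on which the label is constant. \emph{Column runs} are defined in the same way.
There are $O(kk')$ runs in all. We call a run \emph{proper} unless it is a row run of type $\tV$ or
a column run of type $\tH$.

To count the special pairs we need a consequence of planarity.

\begin{lemma}\label{lem:alternate}
Let $p,p'\in P_\tau$ and $\varphi=d_\tau(\cdot,p)-d_\tau(\cdot,p')$. Let $z_1,z_2,z_3,z_4$ be, in
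cyclic order, either points of $\bd B_\tau$, or the corners of a rectangle in $P_\tau$ whose
interior avoids $p$ and $p'$. Then
$\min\{\varphi(z_1),\varphi(z_3)\}\le\max\{\varphi(z_2),\varphi(z_4)\}$.
\end{lemma}
\begin{proof}
Take shortest paths from $z_1$ and $z_3$ to $p'$, and from $z_2$ and $z_4$ to $p$. In the second
case, reroute them to avoid the interior of the rectangle. The function $\varphi$ never decreases
along the first two paths, and never increases along the last two. By Fact~\ref{fact:cross}, one of
the first two meets one of the last two.
\end{proof}

\begin{lemma}\label{lem:runs}
There are $O(kk')$ special pairs. In a proper run of $U$, the cells for which $U$ is live are
consecutive. The special pairs, the runs, and these ranges of live cells can be computed in
$\Ot(kk')$ time.
\end{lemma}
\begin{proof}
Fix $U$ and one inequality of the label. View the cells of $\sigma$ as a matrix. By monotonicity,
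each diagonal of the appropriate orientation has at most one cell whose corners disagree on the
inequality. So $O(kk')$ pairs have corners with different labels.

Now fix $C$ and a corner $c$. The comparison of $\delta_a(c,q)$ with $\delta_b(c,q)$ depends only on
the position of $q$. By Lemma~\ref{lem:alternate} for $c^a$ and $c^b$, its outcome changes at most
twice as $q$ goes around $\bd B_\tau$. So only $O(1)$ gates have portals of different types at $c$.
This accounts for $O(k^2)=O(kk')$ further special pairs.

For each $U$ and each of the $O(k)$ lines bounding a band of $\sigma$, binary search finds where
the label of the corners on that line changes. This gives the runs and the special pairs.

Consider a row run $J$; column runs are symmetric. If $J$ has type $\tH$, then
$f_q=\min_{a\in\tH}\delta_a(\cdot,q)$ on $\widehat J$, which is a minimum of four linear functions.
So the points of $\widehat J$ where $U$ is live form a convex set of constant complexity, and we
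locate its $x$-range among the columns.

If $J$ is mixed, each inner chord $\{q,\tilde q\}$ has one portal of each type. The label therefore
determines whether $\min_a\delta_a(s,q)+\min_b\delta_b(s,\tilde q)\ge2D$. If this fails for an
inner chord, then $U$ is open nowhere in the cells of $J$. Otherwise $U$ is open on all of
$\widehat J$. By Lemma~\ref{lem:live}(a), it is then live for all cells of $J$ or for none, and we
test one cell.
\end{proof}

Suppose that a far pair joins $C$ to $U\cap U'$. We run three searches, according to the status of
$(C,U)$ and $(C,U')$. Each search succeeds if such a far pair exists in its case. Whenever it
succeeds, the row or the column of the reported cell contains an endpoint of some far pair.

\subsection{Special pairs and equal types}

\paragraph{Case 1: one of the pairs, say $(C,U)$, is special.}
We list the special pairs $(C,U)$ with $U$ live for $C$. For each of them, $M_e(C)$ is monotone in
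$U'$ for each of the four outer chords, by Observation~\ref{obs:mono}. So the bands $U'$ with
$M_e(C)\ge2D$ for all four chords form an interval. We find it by binary search
using~\eqref{eq:M}.

By Corollary~\ref{cor:criterion}, it remains to ask whether the interval contains a band that is
live for $C$. By Lemma~\ref{lem:runs}, the live pairs $(C,U')$ are described by $O(kk')$ objects,
each consisting of a band $U'$ and a range of cells in one row or column of $\sigma$. Matching a
special pair with such an object takes $O(1)$ comparisons of indices, which is a separable
condition. Fact~\ref{fact:sep} finishes this case in $\Ot(kk')$ time.

\paragraph{Case 2: both pairs have type $\tH$, or both have type $\tV$.}
By symmetry, consider type $\tH$. We treat each row $R$ of $\sigma$ separately. For a run $J$ of
$U$ and a run $J'$ of $U'$, both in $R$ and of type $\tH$, we ask for points
\[
s\in\widehat J\cap\widehat{J'},\qquad t\in U\cap U'\cap Q_U(s)\cap Q_{U'}(s).
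\]
On the hulls, each $f_q$ is a minimum of four linear functions with the gradients $(\pm1,\pm1)$. So
this is a separable condition on $(U,J)$ and $(U',J')$. A far pair in this case is a solution. For
any solution, $s\in R$ is an endpoint of a far pair by Lemma~\ref{lem:live}(b). The time is
$\Ot(k')$ per row.

\subsection{The remaining case}
\label{sec:hardcase}

In \textbf{Case 3}, both pairs are regular and Case 2 does not apply. We can then name the bands so
that $(C,U)$ has type $\tH$ or is mixed, and $(C,U')$ has type $\tV$ or is mixed. The plan is to
match row runs of $U$ with column runs of $U'$.

Write each outer chord as $e=\{q,q'\}$, with $q$ a portal of $U$ and $q'$ a portal of $U'$. Its
\emph{type} is the ordered pair of the types of $q$ and $q'$. For a rectangle $Z\subset B_\sigma$
and directions $a,b$, put
\[
M_e^{ab}(Z)=\max_{s\in Z}\bigl(\delta_a(s,q)+\delta_b(s,q')\bigr).
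\]
Then
\begin{equation}\label{eq:Mab}
M_e(C)\le M_e^{ab}(C)\text{ for all }a,b,\text{ with equality for some $a$ active for $q$ and $b$
active for $q'$.}
\end{equation}
For the equality, take the corner $c$ attaining~\eqref{eq:M}, choose active directions with
$f_q(c)=\delta_a(c,q)$ and $f_{q'}(\bar c)=\delta_b(\bar c,q')$, and use that $\delta_a,\delta_b$
are $1$-Lipschitz.

There are two obstacles, because $M_e^{ab}(C)$ does not give a separable condition when
$(a,b)\in\tV\times\tH$ or when $a=b$. We remove them in turn.

A chord of type $(\tV,\tH)$ exists only if both pairs are mixed. In that case there is exactly one
such chord, and its partner is the only chord of type $(\tH,\tV)$. For a portal $z$ of one of these
two chords, let $z^*$ be the portal of the other chord with the same gradient. The portals $z$ and
$z^*$ have the same type. Let $c$ be the lower left corner of $C$. Call one of the two chords
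\emph{safe} if it has a portal $z$ with
\[
\delta_a(c,z)\ge\delta_a(c,z^*)\qquad\text{for every direction $a$ active for $z$.}
\]

\begin{lemma}\label{lem:safe}
Let $(C,U)$ and $(C,U')$ be mixed. Then at least one of the two chords above is safe. If $U$ and
$U'$ are live for $C$, then a safe chord $e$ has $M_e(C)\ge2D$.
\end{lemma}
\begin{proof}
Let $e=\{z,r\}$ be safe by virtue of $z$. Then $f_z(c)\ge f_{z^*}(c)$, and $\{z^*,r\}$ is an inner
chord. As shown in the proof of Lemma~\ref{lem:runs}, a live band of a mixed pair is open on all of
$C$. So $\Sigma_e(c)\ge2D$.

Suppose that neither chord is safe. Then each of the four portals $z$ has an active direction
$a(z)$ with $\delta_{a(z)}(c,z)<\delta_{a(z)}(c,z^*)$. It follows that $a(z)\neq a(z^*)$, so these
two directions are opposite. Thus each of the four directions occurs once.

We claim that some shortest path from $c^{a(z)}$ to $z$ avoids $\intr B_\sigma$. Write $a=a(z)$ and
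$\bar a=a(z^*)$. If rerouting fails, then the path reaches side $\bar a$. The segment
$c^ac^{\bar a}$ lies in $P_\tau$, so in that case $f_z(c^a)=|c^a-c^{\bar a}|+f_z(c^{\bar a})$. With
the triangle inequality for $z^*$, this gives
\[
\delta_a(c,z)-\delta_a(c,z^*)\ \ge\ \delta_{\bar a}(c,z)-\delta_{\bar a}(c,z^*).
\]
The left-hand side is negative and the right-hand side is positive. This contradiction proves the
claim.

Join the two portals of type $\tH$ by an arc through $\intr B_\tau$, and the two portals of type
$\tV$ by a disjoint such arc. This is possible, since portals with equal gradients are consecutive
and portals of different types are distinct points. With the four paths, we obtain one connected
set containing $c^{\dW},c^{\dE}$ and another containing $c^{\dS},c^{\dN}$. By Fact~\ref{fact:cross}
for $B_\sigma$, the path of some portal $z$ with $a=a(z)\in\tH$ meets the path of some portal $r$
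with $b=a(r)\in\tV$. Exchange gives
$\delta_b(c,z)+\delta_a(c,r)\le\delta_a(c,z)+\delta_b(c,r)$. But activity means
$\delta_a(c,z)\le\delta_b(c,z)$ and $\delta_b(c,r)<\delta_a(c,r)$, a contradiction.
\end{proof}

For the second obstacle, we maximize over a whole hull instead of a single cell. Let $J$ be a
proper row run of $U$ in the row $R$, let $J'$ be a proper column run of $U'$ in the column $K$, and
let $C=R\cap K$. We say that $(U,J)$ and $(U',J')$ \emph{match} if the following hold.
\begin{enumerate}[(M1)]
\item $C$ belongs to $J$ and to $J'$, and $U$ and $U'$ are live for $C$.
\item $M_e^{ab}(C)\ge2D$ for all outer chords $e$ and all $a\in\tH$, $b\in\tV$.
\item $M_e^{ab}(\widehat{J'})\ge2D$ for all outer chords $e$ and all $a,b\in\tV$.
\item $M_e^{ab}(\widehat J)\ge2D$ for all outer chords $e$ and all $a,b\in\tH$.
\item The chord of type $(\tV,\tH)$, if there is one, is safe.
\end{enumerate}

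\begin{lemma}\label{lem:match}
A far pair in Case 3 gives a match. In $\Ot(kk')$ time one can find a match if there is one.
\end{lemma}
\begin{proof}
For a far pair, (M1)--(M4) follow from Corollary~\ref{cor:criterion} and~\eqref{eq:Mab}. If both
pairs are mixed, we are free to interchange $U$ and $U'$, which interchanges the chords of types
$(\tV,\tH)$ and $(\tH,\tV)$. By Lemma~\ref{lem:safe}, one of the two choices satisfies (M5).

To find a match, we try each of the $O(1)$ choices of the two labels, of whether $U$ is a row or a
column, and of the portal witnessing (M5). We check that all conditions are then separable.

Condition (M1) says that $K$ is in the live range of $J$, and $R$ is in the live range of $J'$.

In (M2), the maximum is attained at the corner $c$ of $C$ farthest from the sides $a$ and $b$. The
terms $|c-c^b|$ and $f_q(c^a)$ depend only on $(U,J)$. The terms $|c-c^a|$ and $f_{q'}(c^b)$ depend
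only on $(U',J')$.

In (M3), fix $(U',J')$. The value $M_e^{ab}(\widehat{J'})$ does not depend on $J$, is monotone in
$U$, and is computed from $O(1)$ distance queries. So (M3) restricts $U$ to an interval, which we
find by binary search. Condition (M4) is symmetric.

In (M5), let the witness $z$ have type $\tH$. Then $z$ is a portal of $U'$ and $z^*$ is a portal of
$U$. For $a\in\tH$, the difference $\delta_a(c,z)-\delta_a(c,z^*)=f_z(c^a)-f_{z^*}(c^a)$ does not
depend on $K$, and is monotone in $U'$. So for fixed $(U,J)$, the condition restricts $U'$ to an
interval, again found by binary search. A witness of type $\tV$ is symmetric.

There are $O(kk')$ runs, so Fact~\ref{fact:sep} completes the proof.
\end{proof}

Conditions (M3) and (M4) are weaker than those of Corollary~\ref{cor:criterion}, so the cell $C$ of
a match need not contain an endpoint of a far pair. The next lemma shows that we reach one by
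sliding.

\begin{lemma}\label{lem:slide}
If $(U,J)$ and $(U',J')$ match, then $R\cup K$ contains an endpoint of a far pair.
\end{lemma}
\begin{proof}
Call a chord $e$ \emph{short} if $M_e(C)<2D$. If no chord is short, we are done by
Corollary~\ref{cor:criterion}.

\emph{Step 1: the short chords.}
Inner chords are not short, by (M1). Neither are chords of type $(\tH,\tV)$, by (M2)
and~\eqref{eq:Mab}, nor chords of type $(\tV,\tH)$, by (M5) and Lemma~\ref{lem:safe}. Two partners
are not both short, by~\eqref{eq:partner} at a common maximizer of the inner chords. Two outer
chords that are not partners have portals in a common gate. Hence all short chords have type
$(\tV,\tV)$, or all have type $(\tH,\tH)$. The two cases are symmetric, and we treat the first.

For $a\ne b$ in $\tV$, the sum $\delta_a(s,q)+\delta_b(s,q')$ is independent of $y$. So
$M_e^{ab}(C)\ge2D$ by (M3). By~\eqref{eq:Mab}, a short chord $e$ has $M_e(C)=M_e^{\dS\dS}(C)$ or
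$M_e(C)=M_e^{\dN\dN}(C)$. In the first case, $\Sigma_e$ is maximal only on the top side of $C$, and
in the second only on the bottom side. The short chords have a common maximizer by
Theorem~\ref{thm:helly}, so the same case applies to all of them. By symmetry, let it be the first.

For a short chord $e=\{q,q'\}$, consider the maximum of
$\delta_{\dS}(\cdot,q)+\delta_{\dS}(\cdot,q')$ over the horizontal section of $K$ at height $y$. It
equals $2D-2(y_e-y)$ for a constant $y_e$. The height $y_e$ is above $C$ and, by (M3), within the
$y$-range of $\widehat{J'}$.

\emph{Step 2: some point $s_e\in K$ at height $y_e$ has $\Sigma_e(s_e)\ge2D$.}
Let $c_1c_2$ be the section at height $y_e$, and let $w$ be its length. Put
\[
F_1=f_q(c_1)+f_{q'}(c_2)+w,\qquad F_2=f_q(c_2)+f_{q'}(c_1)+w.
\]
Define $F_i^{ab}$ in the same way, with $\delta_a(\cdot,q)$ and $\delta_b(\cdot,q')$ in place of
$f_q$ and $f_{q'}$. By Lemma~\ref{lem:corner}(a), the maximum of $\Sigma_e$ on the section is
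$\min\{F_1,F_2\}$. For the same reason, $\min\{F_1^{\dS\dS},F_2^{\dS\dS}\}=2D$.

By the Lipschitz property, $F_i^{ab}$ is at least the maximum of
$\delta_a(\cdot,q)+\delta_b(\cdot,q')$ on the section. Consequently,
\begin{equation}\label{eq:F}
F_i^{a\dS}\ge2D\quad\text{for all four directions }a,\qquad\text{and}\qquad F_i^{\dS\dN}\ge2D.
\end{equation}
For $a\in\tH$ this uses (M2), since the sum does not decrease as $y$ grows. For the two
combinations of $\dS$ with $\dN$ it uses (M3).

Say that a term $f_q(c_j)$ or $f_{q'}(c_j)$ \emph{goes south} if it equals the corresponding value
of $\delta_{\dS}$. Otherwise it is smaller than that value. On $\widehat{J'}$ we have
$f_{q'}=\min_{b\in\tV}\delta_b(\cdot,q')$ and $f_q\ge\min_a\delta_a(\cdot,q)$. So~\eqref{eq:F} has
two consequences.
\begin{itemize}
\item If a term of $F_i$ goes south, then $F_i\ge2D$.
\item If $F_i^{\dS\dS}=2D$, then both terms of $F_i$ go south. For the second term this follows
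from $F_i^{\dS\dN}\ge2D$. For the first, it then follows from $2D\le F_i\le F_i^{\dS\dS}$.
\end{itemize}

Name the endpoints so that $F_1^{\dS\dS}=2D$. Then $F_1=2D$, and both its terms go south. Suppose
that $F_2<2D$. Then neither term of $F_2$ goes south, and $F_2^{\dS\dS}>2D$. Put
$\varphi=f_q-f_{q'}$ and $p_j=c_j^{\dS}$, so that
$\varphi(p_j)=\delta_{\dS}(c_j,q)-\delta_{\dS}(c_j,q')$. From $F_1>F_2$ and
$F_2^{\dS\dS}>F_1^{\dS\dS}$ we get
\[
\varphi(c_1)>\varphi(c_2),\qquad\varphi(p_2)>\varphi(p_1).
\]
Since $f_q(c_1)$ and $f_{q'}(c_2)$ go south while $f_{q'}(c_1)$ and $f_q(c_2)$ do not, we also get
\[
\varphi(c_1)>\varphi(p_1),\qquad\varphi(p_2)>\varphi(c_2).
\]
This contradicts Lemma~\ref{lem:alternate} for the rectangle $c_1c_2p_2p_1\subset K$. Hence
$F_2\ge2D$, and $s_e$ exists.

\emph{Step 3: sliding upward.}
Let $e$ be a short chord with the largest $y_e$. Let $C=C_0,C_1,\dots,C_r$ be the consecutive cells
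of $P$ in the column $K$, from $C$ up to the first one that reaches height $y_e$. They lie in
$\widehat{J'}$ and are admissible, although they need not be cells of $\sigma$.

At height $y\le y_e$ in these cells, $\Sigma_e\le2D-2(y_e-y)$. Equality holds vertically below
$s_e$, because $\Sigma_e$ is $2$-Lipschitz. So for $i<r$ we have $M_e(C_i)<2D$, and this maximum is
attained only on the top side of $C_i$, which also belongs to $C_{i+1}$.

Let $g$ be any chord other than the partner $\bar e$ of $e$. The chords $e$ and $g$ and the four
inner chords cross pairwise. By Theorem~\ref{thm:helly} they have a common maximizer in $C_i$, and
it must lie on the top side. Therefore $M_g(C_{i+1})\ge M_g(C_i)$. By induction, both bands are
open at this maximizer and live for $C_i$. By Lemma~\ref{lem:live}(a), they are live at the
maximizer, and hence for $C_{i+1}$. At the same point, \eqref{eq:partner} gives
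$\Sigma_{\bar e}>2D$, so $M_{\bar e}(C_{i+1})>2D$.

Finally, each short chord $g$ has $M_g(C_i)\ge2D$ for a cell $C_i$ containing $s_g$, and this
persists up to $C_r$. So $C_r$ satisfies the conditions of Corollary~\ref{cor:criterion}.
\end{proof}

Lemmas~\ref{lem:match} and~\ref{lem:slide} settle Case 3, and Lemma~\ref{lem:two} is proved.

\subsection{Computing the diameter in near-quadratic time}
\label{sec:final}

We can now decide whether $\diam(P)\ge D$ in $\Ot(n^2)$ time. We first apply
Lemma~\ref{lem:marginal}. If it finds no far pair, we apply Lemma~\ref{lem:two} at most four times
for each ordered pair of rooms.

To compute $\diam(P)$, we use Megiddo's parametric search~\cite{Meg}. The cells, the rooms, and the
distances between their vertices and portals do not depend on $D$. In all our linear programs, $D$
occurs only on the right-hand side. So every comparison that involves $D$ is a sign test of a known
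affine function of $D$. The algorithm has a constant number of stages, each made of independent
constant-size computations, binary searches, and sorts. If we sort with a network of
polylogarithmic depth, the comparisons fall into $\Ot(1)$ rounds of $\Ot(n^2)$ independent
comparisons.

We simulate these rounds while maintaining an interval $[D_0,D_1)$ that contains $\diam(P)$. In
each round, $O(\log n)$ calls to the decision algorithm shrink the interval until its interior
contains no root of a comparison of that round. We then proceed as the algorithm would for $D$ in
the interior. At the end, the answer is the same for all $D\in(D_0,D_1)$. It must be ``no'', since
some of these values exceed $\diam(P)$. Hence $\diam(P)=D_0$.

To obtain a diametral pair, run the decision algorithm with $D=\diam(P)$. It returns a far pair, or
two bands that contain an endpoint of one. In the latter case, apply Lemma~\ref{lem:marginal} to
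the marginal cells together with the $O(n)$ cells of these bands. We have proved our main result.

\begin{theorem}\label{thm:main}
The $L_1$ geodesic diameter of a polygonal domain with $n$ vertices and any number of holes,
together with a diametral pair, can be computed deterministically in $O(n^2\polylog n)$ time.
\end{theorem}

\section{A Reduction from 3SUM}
\label{sec:hard}

In the 3SUM problem we are given nonempty sets $A_1,A_2,A_3$ of integers in $[-L,L]$, of total size
$n$. We must decide whether $a_1+a_2+a_3=0$ for some $a_i\in A_i$. We first express this question
by piecewise linear functions. Put
\[
\alpha_\pm(y)=\max_{a\in A_3}\bigl(\pm a-|y-2a|\bigr),
\]
and, for $s=(x,y)$ and $t=(x',y')$, define
\begin{align*}
g_{\dW}(s)&=x+\alpha_+(y), & g'_{\dW}(t)&=x'-\dist(y',-2A_3),\\
g_{\dE}(s)&=-x+\alpha_-(y), & g'_{\dE}(t)&=-x'-\dist(y',-2A_3),\\
g_{\dS}(s)&=y-\dist(x,A_1), & g'_{\dS}(t)&=y'-\dist(x',A_2),\\
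g_{\dN}(s)&=-y-\dist(x,A_1), & g'_{\dN}(t)&=-y'-\dist(x',A_2).
\end{align*}

\begin{lemma}\label{lem:3sum}
If $a_1+a_2+a_3=0$, then $s=(a_1,2a_3)$ and $t=(a_2,-2a_3)$ satisfy $g_b(s)+g'_b(t)\ge0$ and
$g_b(s),g'_b(t)\ge-2L$ for all four directions $b$. Conversely, if some $s,t$ satisfy
$g_b(s)+g'_b(t)\ge-1/4$ for all four $b$, then the 3SUM instance has a solution.
\end{lemma}
\begin{proof}
The first claim follows from $\alpha_\pm(2a_3)\ge\pm a_3$. For the second, note that
$\alpha_\pm(y)\le\pm y/2-\dist(y/2,A_3)$. The inequalities for $\dW$ and $\dE$ give
$|x+x'+y/2|\le1/4$ and $\dist(y/2,A_3)\le1/4$. Those for $\dS$ and $\dN$ give
$\dist(x,A_1)+\dist(x',A_2)\le1/4$. So the elements nearest to $x$, $x'$, and $y/2$ have a sum of
absolute value at most $3/4$. This sum is an integer, so it is zero.
\end{proof}

\begin{theorem}\label{thm:hard}
3SUM reduces in $O(n\log n)$ time to computing the $L_1$ geodesic diameter of a rectilinear
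polygonal domain with $O(n)$ vertices, whose coordinates are integers of size $O(L^2)$.
\end{theorem}
\begin{proof}
We first build a set $G$ from two squares and wires of width zero. Each square carries its own
coordinates in $[-14L,14L]^2$, and the second is drawn as the mirror image of the first. Between
them lies a vertical wire with four \emph{hubs} $o_{\dW},o_{\dN},o_{\dE},o_{\dS}$, spaced $4L$
apart.

On side $b$ of the first square, $g_b$ is piecewise linear with slopes $\pm1$. Its $O(n)$
breakpoints are at multiples of $1/2$. Attach a wire to each local minimum $v$ of $g_b$ on this
side, including the two ends. Make these wires the teeth of a comb, and connect the spine of the
comb to $o_b$ by one more wire. Do the same for the second square with $g'_b$. Because of the
mirror symmetry, the eight combs can be drawn without crossings, with $O(1)$ bends and length
$O(L)$ per wire.

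Fix a sufficiently large $\Lambda=\Theta(L)$. By folding each tooth $O(1)$ times within its own
narrow strip, we make the path in the comb from $v$ to $o_b$ have length exactly $\Lambda+g_b(v)$,
or $\Lambda+g'_b(v)$ for the second square. All coordinates can be taken to be multiples of a fixed
constant unit fraction.

For $s$ in the first square, $\min_v(|s-v|+g_b(v))=g_b(s)$, and likewise in the second square. A
simple path between the squares, after it last leaves the first one and until it first enters the
second, runs through a comb, the hub wire, and another comb. So for $s$ and $t$ in the first and
second squares,
\[
d_G(s,t)=2\Lambda+\min_{b,b'}\bigl(g_b(s)+|o_b-o_{b'}|+g'_{b'}(t)\bigr).
\]

All other pairs are closer. Two points of one square are at distance at most $56L$. Every point of
a square is within $\Lambda$ of a hub, as $\min\{g_{\dS},g_{\dN}\}\le0$ and
$\min\{g'_{\dS},g'_{\dN}\}\le0$. Every point of a wire is within $\Lambda-13L$ of a hub, and two
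hubs are at most $12L$ apart. So all these pairs are at distance at most $2\Lambda-L$. By
Lemma~\ref{lem:3sum}, $\diam(G)\ge2\Lambda$ if the instance has a solution, and
$\diam(G)<2\Lambda-1/4$ otherwise.

Scale $G$ by a constant so that its coordinates are integers. Let
$P=G+[-\varepsilon,\varepsilon]^2$ with $\varepsilon<1/4$. This is a rectilinear polygonal domain
with $O(n)$ vertices, and $\diam(P)\le\diam(G)+4\varepsilon$. Consider the map that, in each
coordinate, collapses $[i-\varepsilon,i+\varepsilon]$ to $i$ for every integer $i$ and is linear in
between. It takes $P$ onto $G$ and stretches lengths by a factor of at most $1/(1-2\varepsilon)$.
So $\diam(P)\ge(1-2\varepsilon)\diam(G)$. For a suitable integer $1/\varepsilon=O(L)$, the value
$\diam(P)$ therefore distinguishes the two cases. Scaling by $1/\varepsilon$ makes all coordinates
integers.
\end{proof}

\section{Concluding Remarks}
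\label{sec:conclusion}

We have reduced the worst-case time for the $L_1$ geodesic diameter of a polygonal domain from
$O(n^4)$ to $O(n^2\polylog n)$. After a rotation, the same bound holds for the $L_\infty$ metric.
We have not tried to minimize the number of logarithmic factors.

Bae et al.~\cite{BKOW} proved that $L_1$ geodesic balls in a simple polygon have Helly number two,
and observed that this fails once there is a hole. Theorem~\ref{thm:helly} gives a different
Helly-type property, which survives in the presence of holes. It concerns loops rather than balls,
and rests on planarity rather than simple connectivity.

Three questions remain open. The first is whether a bound of $\Ot(n+h^2)$ is possible. The second
is whether the new 3SUM algorithms can bring the exponent below two. The third concerns the $L_1$
geodesic center, for which the bound of~\cite{BKMOPW} is $O((n^4+n^2h^4)\alpha(n))$, where $\alpha$
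is the inverse Ackermann function. Our method does not apply to the center as it stands, because
sliding moves the source point.

\end{document}
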